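\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\LMO}{\mathrm{LMO}}
\newcommand{\vj}{\vec{j}}
\newcommand{\vk}{\vec{k}}
\newcommand{\vm}{\vec{m}}
\newcommand{\vn}{\vec{n}}
\newcommand{\vone}{\vec{1}}
\DeclareMathOperator{\supp}{supp}

\title[Logarithmic mean oscillation and a Hardy inequality]
{Logarithmic mean oscillation on the polydisc, a martingale Hardy
inequality, and the main paraproduct on $\BMO$}
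\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Paraproduct, Haar basis, product BMO, logarithmic mean
oscillation, Hardy inequality.}
\subjclass[2020]{Primary: 42B35, Secondary: 42B30, 60G42}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pott and Sehba which
characterizes boundedness of the main multi-parameter paraproduct on
dyadic product $\BMO$ by logarithmic mean oscillation of the symbol.
The proof combines the Carleson embedding theorem with an elementary
Hardy inequality. Apart from Doob's inequality it is self-contained,
and it gives explicit constants in any number of variables.
\end{abstract}

\maketitle

\section{Introduction and notation}

Multi-parameter paraproducts are basic objects of harmonic analysis on
product domains, see \cite{bp,lm,mptt,shaabani}. Their symbols are
naturally measured in the product $\BMO$ space of Chang and Fefferman
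\cite{cf}. When a paraproduct is to act on $\BMO$ itself, the symbol
has to satisfy a stronger, logarithmic condition. In one parameter,
conditions of this kind appear in Stegenga's description of the
multipliers of $\BMO$ \cite{stegenga}.

In this paper, we give a new proof of the main theorem of Pott and
Sehba \cite[Theorem 2.1]{ps}, by which the main dyadic paraproduct
$\Pi_\phi$ is bounded on $\BMO^d(\T^2)$ precisely when $\phi$ has
logarithmic mean oscillation on the bidisc. The other paraproducts and
the commutators studied in \cite{ps} are not discussed here.

The difficult direction is sufficiency. The only proof known to us is
the original one, whose scheme is also followed in \cite{sehba} for
the little $\BMO$ space. It replaces the $\BMO^d$ norm of $\Pi_\phi b$
by the $L^2$ operator norm of the iterated paraproduct
$\Pi_{\Pi_\phi b}$. Truncations of this operator are identified, in
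norm, with paraproducts having a nonlinearly modified symbol. That
symbol is estimated in four pieces, with the help of growth estimates
obtained from $H^1$--$\BMO$ duality and the John--Nirenberg inequality.
Cotlar's Lemma then reassembles the operator.

We verify the $\BMO^d$ condition for $\Pi_\phi b$ directly, and need
none of these steps. If a dyadic rectangle $R$ lies in a set $\Omega$,
then every sufficiently fine conditional expectation of $\chi_\Omega$
equals $1$ on $R$. We may therefore multiply $b$ by this expectation
without changing its mean over $R$. After an application of the
Carleson embedding theorem, what is left is a Hardy inequality with
weight $|b|^2$, which follows by summing a geometric series.

From \cite{ps} we keep the grouping of generations into lacunary
blocks, the method of testing for necessity, and the statements of
Proposition \ref{prop:char} and Lemma \ref{lem:growth}. The geometric
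decay in Lemma \ref{lem:hardy} is the counterpart of the off-diagonal
decay used there. The maximal function proof of the embedding theorem
is classical and goes back to Chang \cite{chang}. What is new is the
reduction to Lemma \ref{lem:hardy}, together with a proof of Lemma
\ref{lem:growth} by orthogonality alone.

Section \ref{sec:main} contains the complete proof in two variables.
Section \ref{sec:multi} records its $N$-parameter form.

\subsection*{Notation}
We view $\T$ as $[0,1)$. Let $\D$ be the family of its half-open dyadic
intervals and $\RR$ the family of rectangles $I\times J$ with
$I,J\in\D$. For $\vj=(j_1,j_2)\in\N_0^2$, let $\RR_{\vj}$ consist of
the rectangles of generation $\vj$, that is, with $|I|=2^{-j_1}$ and
$|J|=2^{-j_2}$. Multi-indices are ordered coordinatewise, and
\[
 \vone=(1,1),\qquad |\vj|=j_1+j_2,\qquad w(\vj)=(j_1+1)(j_2+1).
\]
The Haar function $h_I$ equals $|I|^{-1/2}$ on the right half of $I$,
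equals $-|I|^{-1/2}$ on the left half, and vanishes elsewhere. We put
$h_{I\times J}=h_I\otimes h_J$ and $f_R=\langle f,h_R\rangle$, and we
write $m_Rf$ for the mean of $f$ over $R$. The closed span of the
$h_R$ is the space $L^2_0(\T^2)$ of functions with mean zero in each
variable. The space $\BMO^d(\T^2)$ consists of the $b\in L^2_0(\T^2)$
for which
\[
 \|b\|_{\BMO^d}^2=\sup_\Omega\frac1{|\Omega|}
 \sum_{R\subseteq\Omega}|b_R|^2<\infty .
\]
By outer regularity, it makes no difference whether $\Omega$ runs over
the open sets or over all measurable sets of positive measure. We use
the latter.

We also need the version of this space in which nonzero means are
allowed. Let $\HH=\{1\}\cup\{h_I:I\in\D\}$, and let $\HH^2$ be the
orthonormal basis of $L^2(\T^2)$ formed by the tensor products of two
members of $\HH$. Writing $\supp h=\{h\ne0\}$, we define
$\BMO^d_+(\T^2)$ as the space of $b\in L^2(\T^2)$ with
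\[
 \|b\|_+^2=\sup_\Omega\frac1{|\Omega|}
 \sum_{h\in\HH^2,\ \supp h\subseteq\Omega}|\langle b,h\rangle|^2<\infty .
\]
On $L^2_0(\T^2)$ the two norms coincide.

For $\phi\in L^2(\T^2)$, the main paraproduct and the tails of $\phi$
are the Haar series
\[
 \Pi_\phi f=\sum_{R\in\RR}\phi_R\,(m_Rf)\,h_R,\qquad
 Q_{\vj}\phi=\sum_{\vk\ge\vj}\ \sum_{R\in\RR_{\vk}}\phi_Rh_R .
\]

\begin{definition}[\cite{ps}]
The space $\LMO^d(\T^2)$ consists of the $\phi\in L^2(\T^2)$ for which
\[
 \|\phi\|_{\LMO^d}=\sup_{\vj\in\N_0^2}w(\vj)\,
 \|Q_{\vj}\phi\|_{\BMO^d}<\infty .
\]
\end{definition}

The norms of the tails can be computed on one rectangle at a time.

\begin{proposition}\label{prop:char}
For $\phi\in L^2(\T^2)$ and $\vj\in\N_0^2$,
\[
 \|Q_{\vj}\phi\|_{\BMO^d}^2=\max_{R\in\RR_{\vj}}\
 \sup_{\Omega\subseteq R}\frac1{|\Omega|}\sum_{S\subseteq\Omega}|\phi_S|^2 .
\]
\end{proposition}

\begin{proof}
A dyadic rectangle has generation at least $\vj$ exactly when it lies
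in some $R\in\RR_{\vj}$. This gives ``$\ge$''. For ``$\le$'', split an
arbitrary $\Omega$ into the disjoint sets $\Omega\cap R$,
$R\in\RR_{\vj}$, and add.
\end{proof}

\section{The main paraproduct}\label{sec:main}

We state the theorem of Pott and Sehba for both versions of the space.

\begin{theorem}\label{thm:main}
Let $\phi\in L^2(\T^2)$.
\begin{enumerate}
\item $\Pi_\phi:\BMO^d_+(\T^2)\to\BMO^d(\T^2)$ is bounded if and only
if $\phi\in\LMO^d(\T^2)$, and
\[
 \tfrac18\|\phi\|_{\LMO^d}\le\|\Pi_\phi\|_{\BMO^d_+\to\BMO^d}
 \le64\,\|\phi\|_{\LMO^d}.
\]
\item $\Pi_\phi:\BMO^d(\T^2)\to\BMO^d(\T^2)$ is bounded if and only if
$Q_{\vone}\phi\in\LMO^d(\T^2)$, and
\[
 \tfrac18\|Q_{\vone}\phi\|_{\LMO^d}\le\|\Pi_\phi\|_{\BMO^d\to\BMO^d}
 \le64\,\|Q_{\vone}\phi\|_{\LMO^d}\le64\,\|\phi\|_{\LMO^d}.
\]
\end{enumerate}
\end{theorem}

The two parts differ only by a normalization at the top scale, which
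is not made explicit in \cite{ps}. If $b\in L^2_0(\T^2)$, then
$m_Rb=0$ whenever one side of $R$ is $\T$. Hence
\begin{equation}\label{eq:top}
 \Pi_\phi b=\Pi_{Q_{\vone}\phi}\,b\qquad(b\in L^2_0(\T^2)).
\end{equation}
For instance, $\phi=h_\T\otimes g$ gives the zero operator on
$\BMO^d(\T^2)$ for every $g\in L^2(\T)$. So $Q_{\vone}$ cannot be
omitted in (2). To recover all of $\phi$ one has to admit test
functions with nonzero means, as the necessity proof in \cite{ps}
tacitly does, and this is (1).

We use three lemmas. The first controls the size of a $\BMO$ function
on a rectangle; compare \cite[Lemma 2.2]{ps}.

\begin{lemma}\label{lem:growth}
If $b\in\BMO^d_+(\T^2)$ and $R\in\RR_{\vk}$, then
\[
 \|\chi_Rb\|_2\le(k_1+2)(k_2+2)\,|R|^{1/2}\,\|b\|_+ .
\]
\end{lemma}

\begin{proof}
Let $R=I\times J$. Sort the members of $\HH$ that do not vanish on $I$
into $k_1+2$ classes, each with an attached interval $I'$. One class
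is $\{h_K:K\subseteq I\}$, with $I'=I$. Each of the remaining $k_1+1$
functions, namely $1$ and the $h_K$ with $K\supsetneq I$, is a class
by itself, with $I'$ its support. Within a class, the functions $h$
are supported in $I'$, and their restrictions $\chi_Ih$ are orthogonal
with $\|\chi_Ih\|_2^2=|I|/|I'|$.

Do the same for $J$ and take tensor products. This sorts the members
of $\HH^2$ that do not vanish on $R$ into $(k_1+2)(k_2+2)$ classes
$\mathcal C$, with the same properties relative to $R$ and
$R'=I'\times J'$. Thus
\[
 \Big\|\chi_R\sum_{h\in\mathcal C}\langle b,h\rangle h\Big\|_2^2
 =\frac{|R|}{|R'|}\sum_{h\in\mathcal C}|\langle b,h\rangle|^2
 \le|R|\,\|b\|_+^2 .
\]
The triangle inequality over the classes finishes the proof.
\end{proof}

The second lemma is the Carleson embedding theorem, with its usual
proof.

\begin{lemma}\label{lem:carleson}
If $\psi\in\BMO^d(\T^2)$ and $g\in L^2(\T^2)$, then
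$\|\Pi_\psi g\|_2\le4\|\psi\|_{\BMO^d}\|g\|_2$.
\end{lemma}

\begin{proof}
Let $Mg(x)=\sup\{m_R|g|:x\in R\in\RR\}$. By Doob's inequality, the
one-variable dyadic maximal operator has norm at most $2$ on
$L^2(\T)$. Applying it in each variable gives $\|Mg\|_2\le4\|g\|_2$.
Since $|m_Rg|>t$ implies $R\subseteq\{Mg>t\}$,
\[
 \sum_{R}|\psi_R|^2|m_Rg|^2
 \le\int_0^\infty2t\sum_{R\subseteq\{Mg>t\}}|\psi_R|^2\,dt
 \le\|\psi\|_{\BMO^d}^2\|Mg\|_2^2. \qedhere
\]
\end{proof}

The third lemma is the Hardy inequality. For $n\in\N_0$, let $F_n$ be
the operator on $L^2(\T)$ that averages over the dyadic intervals of
generation $2^{n+1}-2$. Put $F_{\vn}=F_{n_1}\otimes F_{n_2}$.

\begin{lemma}\label{lem:hardy}
If $b\in\BMO^d_+(\T^2)$ and $f\in L^2(\T^2)$, then
\[
 \Big(\sum_{\vn\in\N_0^2}4^{-|\vn|}\,\|b\,F_{\vn}f\|_2^2\Big)^{1/2}
 \le16\,\|b\|_+\|f\|_2 .
\]
\end{lemma}

\begin{proof}
With $F_{-1}=0$, consider the martingale differences
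\[
 d_{\vm}=\big((F_{m_1}-F_{m_1-1})\otimes(F_{m_2}-F_{m_2-1})\big)f
 \qquad(\vm\in\N_0^2).
\]
They satisfy $F_{\vn}f=\sum_{\vm\le\vn}d_{\vm}$ and
$\sum_{\vm}\|d_{\vm}\|_2^2=\|f\|_2^2$. The function $d_{\vm}$ is
constant on each rectangle of generation $\vk$, where
$k_i+2=2^{m_i+1}$. Lemma \ref{lem:growth}, squared and summed over
these rectangles, therefore gives
\begin{equation}\label{eq:piece}
 \|b\,d_{\vm}\|_2\le4\cdot2^{|\vm|}\,\|b\|_+\|d_{\vm}\|_2 .
\end{equation}
Consequently,
\[
 2^{-|\vn|}\|b\,F_{\vn}f\|_2
 \le4\,\|b\|_+\sum_{\vm\le\vn}2^{-|\vn-\vm|}\,\|d_{\vm}\|_2 .
\]
The sum on the right is the convolution of $(\|d_{\vm}\|_2)_{\vm}$
with a sequence of $\ell^1$ norm $4$. Its $\ell^2$ norm is thus at
most $4\|f\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Necessity in} (1). For $I\in\D$ of generation $j\ge1$, let
\[
 b_I=\sum_{K\in\D,\ K\supsetneq I}\pm|K|^{1/2}h_K,
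\]
with the signs that make every term equal to $1$ on $I$. For $I=\T$,
let $b_I=1$. In both cases $b_I=\max(j,1)\ge(j+1)/2$ on $I$. Each
$h\in\HH$ occurring in $b_I$ has $|\langle b_I,h\rangle|^2=|\supp h|$.
Moreover, there are pairwise disjoint sets $G_h\subseteq\supp h$ with
$|\supp h|\le2|G_h|$: for $h=h_K$ take the half of $K$ that misses
$I$, and for $h=1$ take $\T$.

Now let $R=I\times J\in\RR_{\vj}$ and $b=b_I\otimes b_J$. Then
$b\ge w(\vj)/4$ on $R$. The products of the sets $G_h$ are again
disjoint, so for every $\Omega$
\[
 \sum_{h\in\HH^2,\ \supp h\subseteq\Omega}|\langle b,h\rangle|^2\le4|\Omega|,
\]
that is, $\|b\|_+\le2$. For $\Omega\subseteq R$ it follows that
\[
 \frac{w(\vj)^2}{16}\sum_{S\subseteq\Omega}|\phi_S|^2
 \le\sum_{S\subseteq\Omega}|\phi_S|^2|m_Sb|^2
 \le4\,\|\Pi_\phi\|^2\,|\Omega| .
\]
By Proposition \ref{prop:char},
\begin{equation}\label{eq:nec}
 w(\vj)\,\|Q_{\vj}\phi\|_{\BMO^d}\le8\,\|\Pi_\phi\| .
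\end{equation}

\emph{Sufficiency in} (1). Partition $\RR$ into the blocks
\[
 \BB_{\vn}=\bigcup\big\{\RR_{\vj}:\ 2^{n_i}-1\le j_i\le2^{n_i+1}-2
 \text{ for } i=1,2\big\},\qquad\vn\in\N_0^2 .
\]
The tail $\psi_{\vn}=Q_{(2^{n_1}-1,\,2^{n_2}-1)}\phi$ has the same Haar
coefficients as $\phi$ on $\BB_{\vn}$, and
$\|\psi_{\vn}\|_{\BMO^d}\le2^{-|\vn|}\|\phi\|_{\LMO^d}$ by definition.

Fix $b\in\BMO^d_+(\T^2)$ and a measurable set $\Omega$. Every
$R\in\BB_{\vn}$ is a union of rectangles over which $F_{\vn}$
averages. If also $R\subseteq\Omega$, then $F_{\vn}\chi_\Omega=1$ on
$R$, and so
\[
 m_Rb=m_R(b\,F_{\vn}\chi_\Omega).
\]
Using this identity, then Lemma \ref{lem:carleson}, and then Lemma
\ref{lem:hardy}, we obtain
\begin{align*}
 \sum_{R\subseteq\Omega}|\phi_R|^2|m_Rb|^2
 &\le\sum_{\vn}\big\|\Pi_{\psi_{\vn}}(b\,F_{\vn}\chi_\Omega)\big\|_2^2\\
 &\le4^2\,\|\phi\|_{\LMO^d}^2\sum_{\vn}4^{-|\vn|}\,
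      \|b\,F_{\vn}\chi_\Omega\|_2^2\\
 &\le64^2\,\|\phi\|_{\LMO^d}^2\,\|b\|_+^2\,|\Omega| .
\end{align*}
The choice $\Omega=\T^2$ shows that the series $\Pi_\phi b$ converges
in $L^2_0(\T^2)$. The supremum over $\Omega$ gives the upper bound.

\emph{Part} (2). The upper bound follows from (1) and \eqref{eq:top}.
For $\vj\ge\vone$, the test functions above belong to $L^2_0(\T^2)$,
so \eqref{eq:nec} holds with the operator norm on $\BMO^d(\T^2)$.
Finally, $Q_{\vj}Q_{\vone}=Q_{\max(\vj,\vone)}$ and $w$ is increasing,
so
\[
 \|Q_{\vone}\phi\|_{\LMO^d}
 =\sup_{\vj\ge\vone}w(\vj)\|Q_{\vj}\phi\|_{\BMO^d}\le\|\phi\|_{\LMO^d}.
\]
This gives the two remaining inequalities.
\end{proof}

\begin{remark}
The norm of $b$ enters the sufficiency proof only through Lemma
\ref{lem:growth}, where it is tested only on rectangles. Hence for
$\phi\in\LMO^d(\T^2)$, the operator $\Pi_\phi$ even maps the larger
dyadic rectangular $\BMO$ space (see \cite{bp}) into $\BMO^d(\T^2)$,
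with norm at most $64\|\phi\|_{\LMO^d}$.
\end{remark}

\section{Generalization to more than two variables}\label{sec:multi}

On $\T^N$ we use the same definitions with $N$ factors, so that
$|\vj|=\sum_ij_i$ and $w(\vj)=\prod_i(j_i+1)$. Proposition
\ref{prop:char} and its proof are unchanged. Since $\log(4/|I|)$ is
comparable to $j+1$ when $|I|=2^{-j}$, the proposition shows that
$\LMO^d(\T^N)$ is the space introduced in \cite[Definition 4.1]{ps}.
We obtain \cite[Theorem 4.2(1)]{ps} in the following form.

\begin{theorem}
Let $N\ge1$ and $\phi\in L^2(\T^N)$. Then, with infinite values allowed,
\begin{align*}
 8^{-N/2}\|\phi\|_{\LMO^d}
 &\le\|\Pi_\phi\|_{\BMO^d_+\to\BMO^d}\le8^N\|\phi\|_{\LMO^d},\\
 8^{-N/2}\|Q_{\vone}\phi\|_{\LMO^d}
 &\le\|\Pi_\phi\|_{\BMO^d\to\BMO^d}\le8^N\|Q_{\vone}\phi\|_{\LMO^d}.
\end{align*}
\end{theorem}

\begin{proof}
Every construction in Section \ref{sec:main} is a product of
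one-variable constructions, so only the constants change. Lemma
\ref{lem:growth} has $\prod_i(k_i+2)$ classes. Lemma
\ref{lem:carleson} holds with constant $2^N$, by $N$ applications of
Doob's inequality. The factor $4$ in \eqref{eq:piece} and the $\ell^1$
norm of the convolution kernel both become $2^N$, so Lemma
\ref{lem:hardy} holds with constant $4^N$. This gives the upper
constant $2^N\cdot4^N$. The test function
$b=b_{I_1}\otimes\dots\otimes b_{I_N}$ satisfies $\|b\|_+\le2^{N/2}$,
and $b\ge2^{-N}w(\vj)$ on $I_1\times\dots\times I_N\in\RR_{\vj}$. This
gives the lower constant $2^{-3N/2}$.
\end{proof}

\end{document}
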